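\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\proof}{\par\medskip\noindent{\bf Proof\ }}
\newcommand{\qed}{\quad$\square$\par\medskip}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\ii}{{\rm i}}

\begin{document}
\title{\bf Proof of the isoenergetic non--degeneracy\\ of bound Kerr geodesics\thanks{{\bf MSC numbers:} 37J35, 37J40, 70H08, 83C10, 83C57. {\bf Keywords:} Kerr geodesics, KAM theory, isoenergetic non--degeneracy, rotation number, twistless tori.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
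We prove that the timelike geodesic flow of a rotating Kerr black hole satisfies Arnold's isoenergetic non--degeneracy condition on every bound invariant three--torus, for all spins $0<|a|\le M$. We also determine when the ratio of the radial and polar frequencies is monotone in Carter's constant. There is a critical spin, between $0.9906\,M$ and $0.9939\,M$, below which monotonicity holds on all bound orbits and above which it fails. The proofs extend an idea which G.~Pinzari used for the two--center problem. As an application, the KAM theorem holds at every bound torus for stationary perturbations of the metric, with no axial symmetry required.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{1.1 Overview on the Kerr geodesics}
Consider the Kerr metric with mass $M>0$ and rotation parameter $a$, where $0<|a|\le M$, in Boyer--Lindquist coordinates $(t,r,\theta,\varphi)$. Put
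\[
\Delta(r):=r^2-2Mr+a^2=(r-r_-)(r-r_+)\,,\qquad r_-\le M\le r_+\,.
\]
A free particle of unit mass in the exterior region $r>r_+$ conserves the energy $E=-p_t$, the axial angular momentum $L=p_\varphi$ and Carter's constant~\cite{carter}
\[
K=p_\theta^2+\Big(\frac{L}{\sin\theta}-aE\sin\theta\Big)^2+a^2\cos^2\theta\,.
\]
We abbreviate
\[
b:=1-E^2,\quad Q:=K-(L-aE)^2,\quad S:=a^2b+L^2+Q,\quad P(r):=E(r^2+a^2)-aL\,.
\]
Let $z=a\cos\theta$, and let $\tau$ be Mino's time~\cite{mino}, whose differential is that of proper time divided by $r^2+z^2$. The equations of motion separate into $(dr/d\tau)^2=R(r)$ and $(dz/d\tau)^2=Z(z)$, where
\begin{align}
R(r)&=P(r)^2-\Delta(r)(r^2+K)=-br^4+2Mr^3-Sr^2+2MKr-a^2Q\,,\label{R}\\
Z(z)&=(a^2-z^2)(K-z^2)-P(\ii z)^2=bz^4-Sz^2+a^2Q\,.\label{Z}
\end{align}
The stable bound orbits correspond to the set $\PP$ of triples $(E,L,K)$ such that $b>0$, $Q\ge0$, and $R$ has four real roots satisfying
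\[
r_1\ge r_2>r_3\ge r_4\,,\qquad r_2>r_+\,.
\]
The radius oscillates in $[r_2,r_1]$. The orbit is spherical if $r_1=r_2$ and equatorial if $Q=0$. We denote by $\PP^\circ$ the open part of $\PP$ where $r_1>r_2$ and $Q>0$. Replacing $(E,L)$ with $(-E,-L)$ reverses the time orientation and leaves $R$ and $Z$ unchanged.

Solving the mass shell relation for $-p_t$ gives a Hamiltonian with three degrees of freedom, which generates the evolution in the time $t$. Its regular bound Liouville tori are labelled by $\PP^\circ$ (see Lemma~\ref{roots}). Near each of them the Hamiltonian is an analytic function $\EE(I)$ of three actions~\cite{schmidt,RS}, and $\Omega=\EE'(I)$ is the frequency vector. We call {\it Mino periods} the periods $T_r$, $T_\theta$ of $r(\tau)$, $z(\tau)$. The {\it rotation number} is
\[
\nu(E,L,K):=\frac{\Omega_r}{\Omega_\theta}=\frac{T_\theta}{T_r}\,.
\]
It extends analytically to the whole of $\PP$.

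\paragraph{1.2 Problem and result}
In order to apply KAM theory to a perturbed black hole one needs a non--degeneracy condition. Three such conditions are relevant.

{\it Kolmogorov's condition} is $\det\EE''\ne0$. Rioseco and Sarbach~\cite{RS} established a condition of this type almost everywhere for $0<|a|<M$, by an expansion at large radii and analyticity. It does not hold everywhere: Warburton, Barack and Sago~\cite{WBS} found that the frequency map folds, so that distinct orbits share the same frequencies.

{\it Arnold's isoenergetic condition} is
\begin{equation}\label{arnold}
\det\begin{pmatrix}\EE''&\Omega\\ \Omega^{\rm t}&0\end{pmatrix}\ne0\,.
\end{equation}
It is the natural one for stationary perturbations, which conserve $E$. Xue~\cite{xue} outlined how the conditions for three degrees of freedom could be checked. In view of~\cite{WBS}, he did not expect KAM non--degeneracy to hold on the whole bound region.

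{\it The twist condition} is $\partial_K\nu\ne0$. It is the one needed when the perturbation is also axisymmetric. Xue~\cite{xue} uses it near stable circular orbits, computing $\nu$ for sample parameters. Rotation curves are computed in~\cite{BGH}, and a strictly monotone frequency ratio is the usual picture of the unperturbed case in the search for non--Kerr signatures~\cite{LAC}.

To our knowledge, it was not known on which tori the last two conditions hold. Our first result is that~\eqref{arnold} has no exceptions.

\begin{theorem}\label{main1}
Let $0<|a|\le M$. At every point of $\PP^\circ$, the restriction of $\EE''$ to the plane $\Omega^\perp$ has one positive and one negative eigenvalue. In particular~\eqref{arnold} holds. Equivalently, at each fixed energy the map $(L,K)\to[\Omega]\in{\mathbb R}{\rm P}^2$ is a local diffeomorphism.
\end{theorem}

The hypothesis $a\neq0$ is necessary, because Schwarzschild orbits are planar. The twist condition behaves differently.

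\begin{theorem}\label{main2}
There is a number $a_*$, with
\[
0.9906<\frac{5\sqrt{19}}{22}\le a_*\le\frac{4\sqrt5}{9}<0.9939\,,
\]
such that the following holds.
\begin{itemize}
\item[\rm(a)] If $0<|a|<a_*M$, then $\partial_K\nu>0$ on all of $\PP$.
\item[\rm(b)] If $a_*M<|a|\le M$, then $\partial_K\nu$ takes positive, negative and zero values on $\PP^\circ$. Moreover, $\PP^\circ$ contains a segment with fixed $(E,L)$ on which $K\to\nu$ is not strictly monotone.
\item[\rm(c)] For every $0<|a|\le M$, one has $\partial_K\nu>0$ at all points of $\PP$ with $aEL\le0$ (retrograde and polar orbits).
\end{itemize}
\end{theorem}

Thorne's limit $|a|=0.998\,M$ for accreting black holes~\cite{thorne} falls under case (b). We do not determine the exact value of $a_*$, nor what happens at $|a|=a_*M$.

\paragraph{1.3 An application}
We use the isoenergetic KAM theorem in the following form (\cite[Appendix~8]{arnold}, \cite{BH,DG}). Let a real--analytic integrable Hamiltonian satisfy~\eqref{arnold} on a compact family of tori in one energy level, and add a real--analytic perturbation of size $\varepsilon$. Then each torus with Diophantine frequency vector continues, for small $\varepsilon$, to an invariant torus with the same energy and the same frequency ratios. The surviving tori fill the corresponding part of the energy level up to a set of measure $O(\sqrt{|\varepsilon|})$.

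\begin{corollary}\label{kam}
Let $0<|a|\le M$, and let ${\mathbb D}$ be any closed disc in $\PP^\circ\cap\{E=E_0\}$. Let ${\bf g}_\varepsilon$ be a real--analytic family of $t$--independent metrics, defined near the region swept by the orbits of ${\mathbb D}$, with ${\bf g}_0$ the Kerr metric. Then every Diophantine torus in ${\mathbb D}$ persists for small $\varepsilon$ in the geodesic flow of ${\bf g}_\varepsilon$, with energy $E_0$ and unchanged frequency ratios. The complement of the surviving tori in this part of the energy level has measure $O(\sqrt{|\varepsilon|})$.
\end{corollary}

\proof Outside the horizon, the mass shell relation is a quadratic equation in $p_t$ with simple roots. Hence the perturbed motion is generated by a real--analytic Hamiltonian $\EE+O(\varepsilon)$. Condition~\eqref{arnold} holds on ${\mathbb D}$ by Theorem~\ref{main1}.\qed

Theorem~\ref{main1} also describes the resonances. For $k\in{\mathbb Z}^3\setminus\{0\}$, the set $\{k\cdot\Omega=0\}$ is empty or a smooth surface in $\PP^\circ$, transverse to all energy levels. The fully resonant tori with given frequency ratios are isolated in their energy level.

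\paragraph{1.4 On the proof of Theorems~\ref{main1} and~\ref{main2}}
The starting idea is due to Pinzari~\cite{pinzari}, who proved with it the conjecture of Dullin and Montgomery~\cite{DM} on the planar two--center problem. She regards the two periods as one function evaluated at two masses, and writes this function as an integral over a fixed interval. The derivative of the rotation number then becomes an average of differences whose sign can be read off.

The analogy between the two--center problem and Kerr geodesics is well known (see~\cite{will}). In the present setting the two masses are $M$ and $0$, because by~\eqref{R} and~\eqref{Z}
\begin{equation}\label{massless}
Z(z)=-R(\ii z)\big|_{M=0}\,.
\end{equation}
Section~\ref{classical} gives the common formula for the periods. It is equivalent to the expressions through Carlson's integral in~\cite{BGH}.

Two further steps are needed. In Section~\ref{dynamical} we show that the {\it second} derivative of the energy along its level surface is a {\it first} variation of $\log\nu$, taken along a cone of quadratic perturbations of $R$. (The study of KAM conditions through period integrals goes back to Kn\"orrer~\cite{knorrer} and Horozov~\cite{horozov}.) In Section~\ref{analytic} we find two elements of this cone for which all the differences to be averaged have one sign, positive for the first element and negative for the second. This proves Theorem~\ref{main1}. Moving inside the same cone changes the spin of the black hole while keeping the roots of $R$ fixed, and this produces the threshold of Theorem~\ref{main2}.

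\section{Classical formulae for Mino periods}\label{classical}

The first lemma collects standard facts on the roots (compare~\cite{wilkins,RS}).

\begin{lemma}\label{roots}
{\rm(i)} On $\PP$ one has $0\le r_4\le r_-\le r_+\le r_3$, $b<2/3$ and $K>0$. Moreover $Z=b(z^2-\zeta_-)(z^2-\zeta_+)$, with $0\le\zeta_-\le a^2<\zeta_+$.

{\rm(ii)} Suppose that $R$ has signs $-,+,-$ at three points $r_+<\rho_1<\rho_2<\rho_3$. Then $b>0$. If also $Q>0$, then $(E,L,K)\in\PP^\circ$.
\end{lemma}

\proof (i) By~\eqref{R}, $R<0$ for $r<0$, and $R\ge0$ on $[r_-,r_+]$. Since $\{R\ge0\}=[r_4,r_3]\cup[r_2,r_1]$ and $r_2>r_+$, the first chain of inequalities follows. Thus $r_1,r_2>M$ and $r_3\ge M$, and Vieta's formulae give $2M/b>3M$, $K>0$ and $S/b>3M^2$. The claim on $Z$ follows from $Z(0)\ge0$, $Z(a)=-a^2L^2\le0$ and $\zeta_-+\zeta_+=S/b>2a^2$.

(ii) As $R(r_+)\ge0$, there are three roots in $[r_+,\rho_3)$. If $b\le0$, then $R\to+\infty$ as $r\to+\infty$, and there is a fourth positive root. Then $b\neq0$ and the sum $2M/b$ of the roots is positive, a contradiction. So $b>0$, and $R$ has two roots below $\rho_1$, one in $(\rho_1,\rho_2)$ and one in $(\rho_2,\rho_3)$.\qed

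Since $p_\theta^2=Q-\cos^2\theta\,(a^2b+L^2/\sin^2\theta)$, the inequality $b>0$ forces $Q>0$ on non--equatorial orbits. So every regular bound torus does belong to $\PP^\circ$.

We now factor
\[
-R/b=FG=r^4-e_1r^3+e_2r^2-e_3r+e_4\,,
\]
where
\[
F=(r-r_1)(r-r_2)=r^2-fr+p\,,\qquad G=(r-r_3)(r-r_4)=r^2-gr+q\,,
\]
and we set
\begin{equation}\label{uv}
u:=p+q-\tfrac12fg\,,\qquad v:=G(r_1)G(r_2)\,,\qquad u_0:=e_2\,,\qquad v_0:=e_2^2-4e_4\,.
\end{equation}
The pair $(u_0,v_0)=(\zeta_++\zeta_-,(\zeta_+-\zeta_-)^2)$ is what $(u,v)$ becomes for the factorization $(r^2+\zeta_+)(r^2+\zeta_-)$ of $-R/b$ at $M=0$. With
\begin{equation}\label{d12}
d_1:=(r_1-r_3)(r_2-r_4)\,,\qquad d_2:=(r_1-r_4)(r_2-r_3)
\end{equation}
we have $2u=d_1+d_2$ and $v=d_1d_2$. Hence $u>0$ and $0<v\le u^2$. Likewise $u_0>0$ and $0<v_0\le u_0^2$.

\begin{proposition}\label{periods}
Define
\[
\Theta(u,v):=2\int_0^\infty\frac{ds}{\sqrt{s\,(s^2+2us+v)}}\,.
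\]
Then $T_r=\Theta(u,v)/\sqrt b$ and $T_\theta=\Theta(u_0,v_0)/\sqrt b$.
\end{proposition}

\proof In $T_r=2\int_{r_2}^{r_1}dr/\sqrt R$ put $r=(r_2+r_1s)/(1+s)$. Since $(1+s)^2G(r)=G(r_2)+2us+G(r_1)s^2$, we get
\[
\sqrt b\,T_r=2\int_0^\infty\frac{ds}{\sqrt{s\,\big(G(r_2)+2us+G(r_1)s^2\big)}}\,.
\]
Rescaling $s$ by $G(r_1)$ gives the claim. For $T_\theta$ put $z=\sqrt{\zeta_-}\,(s-1)/(s+1)$. The same integral appears, with $u_0$ in place of $u$ and with $\zeta_+-\zeta_-$ in place of both $G(r_1)$ and $G(r_2)$.\qed

The computation does not require the roots of $G$ to be real, so it remains valid after a small perturbation of $R$. It also provides the analytic extension of the periods to spherical and equatorial orbits.

\section{Dynamical part}\label{dynamical}

\subsection{Set up}
Let $w=Ar^2+Br+C$ be a real polynomial. Since $F$ and $G$ are coprime, for small $\varepsilon$ the polynomial $FG+\varepsilon w$ splits into two monic quadratic factors which are close to $F$, $G$ and analytic in $\varepsilon$. We write $\delta_w$, or just $\delta$, for the derivative at $\varepsilon=0$ of any function of these factors, and we define
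\begin{equation}\label{H}
\HH(w):=2\,\delta_w\log\frac{\Theta(u_0,v_0)}{\Theta(u,v)}\,.
\end{equation}
The linear functional $\HH$ depends only on the roots $r_1,\dots,r_4$. As $\partial_KR=-\Delta$, Proposition~\ref{periods} gives
\begin{equation}\label{twist}
\partial_K\log\nu=\frac{\HH(\Delta)}{2b}\,.
\end{equation}

As actions we take $I=(I_r,I_\theta,L)$, with
\[
I_r=\frac1{2\pi}\oint\frac{\sqrt R}{\Delta}\,dr\,,\qquad I_\theta=\frac1{2\pi}\oint\frac{\sqrt Z}{a^2-z^2}\,dz\,.
\]
The first loop surrounds $[r_2,r_1]$ and no other singularity. The second surrounds $[-|a|,|a|]$ but not $\pm\sqrt{\zeta_+}$. The loops are oriented so that $\oint dr/\sqrt R=T_r$ and $\oint dz/\sqrt Z=T_\theta$. Because of the residues at $z=\pm a$, $I_\theta$ equals the customary polar action plus $|L|$. This is a unimodular change of actions on each side of $L=0$, and it makes $I$ analytic across the polar tori $L=0$ as well.

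\subsection{The Hessian of the energy}

\begin{proposition}\label{hessian}
Fix a point of $\PP^\circ$. Let dots denote derivatives at $\varepsilon=0$ along the line $(E,\,L+\varepsilon\eta/a,\,K+2\varepsilon\xi)$. The map $(\xi,\eta)\to\dot I$ is an isomorphism of ${\mathbb R}^2$ onto $\Omega^\perp$, and
\[
\EE''(\dot I,\dot I)=-\frac{\Gamma}{2\pi b}\,\HH(w)\,,
\]
where $\Gamma:=\Omega_rT_r=\Omega_\theta T_\theta\ne0$ and
\begin{equation}\label{cone}
w=\xi^2\Delta+2\xi\eta P+\eta^2(r^2+K)\,.
\end{equation}
\end{proposition}

\proof We have $\partial_KI_r=-T_r/4\pi$ and $\partial_KI_\theta=T_\theta/4\pi$. This gives the isomorphism, and differentiating $\EE(I)=E$ in $K$ gives $\Omega_rT_r=\Omega_\theta T_\theta$. If $\Gamma$ vanished, differentiating in $L$ would give $\Omega=0$, which is impossible on a regular torus. Differentiating $\EE(I)=E$ twice along the line, and using $\ddot L=0$, we find
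\begin{equation}\label{second}
\EE''(\dot I,\dot I)=-\Gamma\Big(\frac{\ddot I_r}{T_r}+\frac{\ddot I_\theta}{T_\theta}\Big)\,.
\end{equation}
Along the line, $\dot R=-2(\eta P+\xi\Delta)$ and $\ddot R=2\eta^2$. Therefore
\[
\frac{d^2}{d\varepsilon^2}\frac{\sqrt R}{\Delta}=\frac{\eta^2R-(\eta P+\xi\Delta)^2}{\Delta R^{3/2}}=-\frac{w}{R^{3/2}}\,.
\]
By~\eqref{massless}, the same computation at $M=0$ gives
\[
\frac{d^2}{d\varepsilon^2}\frac{\sqrt Z}{a^2-z^2}=-\frac{w^{\rm ev}(\ii z)}{Z^{3/2}}\,,
\]
where $w^{\rm ev}$ is the even part of $w$.

On the other hand, the variation $\delta_w$ changes $R$ by $-bw$. It changes $Z=b(z^4-e_2z^2+e_4)$ by $b\,w^{\rm ev}(\ii z)$. Hence
\[
\delta_wT_r=\frac b2\oint\frac{w\,dr}{R^{3/2}}=-\pi b\,\ddot I_r\,,\qquad
\delta_wT_\theta=-\frac b2\oint\frac{w^{\rm ev}(\ii z)\,dz}{Z^{3/2}}=\pi b\,\ddot I_\theta\,.
\]
Inserting these in~\eqref{second} concludes the proof.\qed

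\subsection{The cone in terms of the roots}
Define $\varpi\in{\mathbb R}$ by $P=E(r^2+K)+\sqrt b\,\varpi$, and change variables to $x=\sqrt b\,\xi$, $y=\eta+E\xi$. We denote the polynomial~\eqref{cone} by $w_{x,y}$. From~\eqref{R} we have $(r^2+K)w=(\eta(r^2+K)+\xi P)^2-\xi^2R$, that is,
\begin{equation}\label{square}
(r^2+K)\,w_{x,y}=\big(y(r^2+K)+\varpi x\big)^2+x^2FG\,.
\end{equation}
Comparing coefficients we obtain
\begin{equation}\label{wxy}
w_{x,y}=x^2(r^2-e_1r+e_2-K)+2\varpi xy+y^2(r^2+K)\,,
\end{equation}
with
\begin{equation}\label{Kpi}
K=e_3/e_1\,,\qquad \varpi^2=K(e_2-K)-e_4\,.
\end{equation}
So the cone is determined by the roots of $R$. It contains $\Delta=w_{\sqrt b,E}$.

\section{Analytic part}\label{analytic}

\subsection{Variations of the periods}
Set
\[
m:=p+q,\qquad D:=p-q,\qquad \sigma:=fg,\qquad n:=f-g,\qquad \psi:=gp-fq\,.
\]
Then $e_1=f+g$, $e_2=m+\sigma$, $e_3=gp+fq$ and $e_4=pq$. Since $G(r_i)=nr_i-D$ for $i=1,2$, we have
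\begin{equation}\label{id1}
\begin{gathered}
u=m-\tfrac12\sigma\,,\qquad v=D^2-n\psi=3m^2-2e_2m+e_1e_3-4e_4\,,\\
u_0=m+\sigma\,,\qquad v_0=D^2+2\sigma m+\sigma^2\,.
\end{gathered}
\end{equation}
We also put
\[
X:=\frac{nD}{e_1}\,,\qquad c:=\frac{2\sigma D}{e_1v}\,.
\]
Direct expansion gives
\begin{equation}\label{id2}
\begin{gathered}
m-2K=X\,,\qquad \psi+nK=cv\,,\qquad cnv=2\sigma X\,,\\
n^2+4\sigma=e_1^2\,,\qquad e_1D-2\psi=nm\,.
\end{gathered}
\end{equation}
On $\PP$ we have $f>g>0$, $D>0$ and $0\le q\le g^2/4$. As $m=D+2q$ and $\psi=gD-nq$, it follows that
\begin{equation}\label{ineq}
\begin{gathered}
0<X<D\,,\qquad 0<u<D\,,\qquad \psi\le gD\,,\\
v>D^2-\sigma D\,,\qquad u_0\ge\sqrt{v_0}\ge D+\sigma\,.
\end{gathered}
\end{equation}
Finally, for a given $w$, let
\[
U:=\frac{\delta u}{u}\,,\qquad W:=\frac{\delta v}{2v}\,,\qquad U_0:=\frac{\delta u_0}{u_0}\,,\qquad W_0:=\frac{\delta v_0}{2v_0}\,.
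\]

\begin{lemma}\label{average}
There are $\lambda,\lambda_0\in(0,1)$, independent of $w$, such that
\[
\HH(w)=\big[\lambda U+(1-\lambda)W\big]-\big[\lambda_0U_0+(1-\lambda_0)W_0\big]\,.
\]
Moreover $\lambda\le u^2/(u^2+3v)$. If $v=u^2$ then $\lambda=1/4$, and if $v_0=u_0^2$ then $\lambda_0=1/4$.
\end{lemma}

\proof Let $N_k=\int_0^\infty s^{k-1/2}(s^2+2us+v)^{-3/2}ds$, so that $\partial_u\Theta=-2N_1$ and $\partial_v\Theta=-N_0$. The homogeneity $\Theta(ku,k^2v)=k^{-1/2}\Theta(u,v)$ gives $\Theta=4uN_1+4vN_0$. Thus
\[
-2\delta\log\Theta=\lambda U+(1-\lambda)W\,,\qquad \frac{1-\lambda}{\lambda}=\frac{vN_0}{uN_1}\,,
\]
and likewise at $(u_0,v_0)$. Next,
\[
uN_0-3N_1=\int_0^\infty\frac{u-3s}{\sqrt s\,(s+u)^3}\,\Big(1-\frac{u^2-v}{(s+u)^2}\Big)^{-3/2}ds\,.
\]
The first factor has integral zero, as the beta integrals with parameters $(\frac12,\frac52)$ and $(\frac32,\frac32)$ equal $3\pi/8$ and $\pi/8$. It changes sign once, from positive to negative. The second factor is non--increasing, and it is constant if $v=u^2$. So $uN_0\ge3N_1$, with equality if $v=u^2$.\qed

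\begin{lemma}\label{variation}
For $w=Ar^2+Br+C$, let $\gamma:=-(A\psi+BD+Cn)/v$. Then
\begin{gather*}
\delta u=A-\tfrac32n\gamma\,,\qquad \delta v=2(m-\sigma)A-e_1B-4C-4un\gamma\,,\\
\delta u_0=A\,,\qquad \delta v_0=2u_0A-4C\,.
\end{gather*}
\end{lemma}

\proof We first show that $\delta g=\gamma$. Consider the three polynomials
\[
F\,,\qquad G\,,\qquad F'G-FG'=nr^2-2Dr+\psi\,.
\]
On them $\gamma$ takes the values $0,0,2$, so they form a basis. The equation $G\,\delta F+F\,\delta G=w$ is solved in the three cases by $(\delta F,\delta G)=(0,1)$, $(1,0)$ and $(F',-G')$. Hence $\delta g$ takes the same values.

Now $\delta e_1=0$, $\delta e_2=A$, $\delta e_3=-B$ and $\delta e_4=C$. Therefore $\delta f=-\gamma$, $\delta\sigma=n\gamma$ and $\delta m=A-n\gamma$. It remains to differentiate~\eqref{uv} and~\eqref{id1}, using the second expression for $v$ and $6m-2e_2=4u$.\qed

\begin{lemma}\label{order}
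For every $w=w_{x,y}$ one has $U\le W$.
\end{lemma}

\proof Suppose first that the roots of $Y:=FG$ are simple. With $d_1,d_2$ as in~\eqref{d12}, let $d:=d_1-d_2=(r_1-r_2)(r_3-r_4)$. From $v/u^2=4d_1d_2/(d_1+d_2)^2$ we get
\[
2(W-U)=\delta\log\frac{v}{u^2}=\frac{d}{2u}\,\delta\log\frac{d_2}{d_1}\,.
\]
For $i=1,\dots,4$ one has $\partial_{r_i}\log(d_2/d_1)=-d/Y'(r_i)$ and $\delta r_i=-w(r_i)/Y'(r_i)$. Hence
\[
W-U=\frac{d^2}{4u}\sum_{i=1}^4\frac{w(r_i)}{Y'(r_i)^2}\,,
\]
and $w(r_i)\ge0$ by~\eqref{square}.

For multiple roots, approximate by simple non--negative ones and define $w_{x,y}$ by~\eqref{wxy} and~\eqref{Kpi}, so that~\eqref{square} still holds. The number $\varpi$ stays real, because
\begin{equation}\label{pi}
e_1^2\varpi^2=\sigma e_1e_3-(e_3-e_1p)(e_3-e_1q)=\sigma(D^2+e_1e_3)>0\,.
\end{equation}
The inequality passes to the limit.\qed

\subsection{Proof of Theorem~\ref{main1}}
The two test polynomials are
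\[
w_+:=r^2+K\,,\qquad w_-:=r^2+K+c\,(nr^2-2Dr+\psi)\,.
\]
The second is the mirror image of the first: in the basis $F$, $G$, $F'G-FG'$, they differ only by the sign of the last coordinate. Indeed $\gamma=-c$ for $w_+$ and $\gamma=c$ for $w_-$.

\begin{proposition}\label{signs}
At every point of $\PP$, the polynomials $w_\pm$ belong to the cone~\eqref{wxy}, $w_-$ has no real root, and
\[
\HH(w_-)<0<\HH(w_+)\,.
\]
\end{proposition}

By Proposition~\ref{hessian}, this implies Theorem~\ref{main1}.

\proof {\it Step 1: the cone.} Clearly $w_+=w_{0,1}$. Let $\Lambda:=\sqrt{D^2+e_1e_3}$, so that $\varpi=\pm\sqrt\sigma\Lambda/e_1$ by~\eqref{pi}. With the same choice of sign, put
\[
x_-:=\frac{2\sqrt\sigma\,D}{e_1\sqrt v}\,,\qquad y_-:=\mp\frac{n\Lambda}{e_1\sqrt v}\,.
\]
By~\eqref{id1} and~\eqref{id2},
\[
e_1x_-^2=2cD\,,\qquad x_-^2+y_-^2=\frac{D^2+n^2K}{v}=1+cn\,,\qquad 2\varpi x_-y_-=-x_-^2X-2cnK\,.
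\]
As $e_2-2K=X+\sigma$, the constant term of $w_{x_-,y_-}$ is
\[
K(1+cn)+\sigma x_-^2-2cnK=K-cnK+c^2v=K+c\psi\,.
\]
Thus $w_-=w_{x_-,y_-}$. It has no real root because
\[
(1+cn)(K+c\psi)-c^2D^2=K+c(\psi+nK)-c^2v=K>0\,.
\]

{\it Step 2: $\HH(w_+)>0$.} By Lemmas~\ref{variation} and~\ref{order} and by~\eqref{ineq},
\[
W\ge U=\frac{1+\frac32cn}{u}>\frac1D\,,\qquad U_0=\frac1{u_0}<\frac1D\,,\qquad W_0=\frac{X+\sigma}{v_0}<\frac1D\,.
\]
The claim follows from Lemma~\ref{average}.

{\it Step 3: $\HH(w_-)<0$.} Here $A=1+cn$, $B=-2cD$, $C=K+c\psi$ and $\gamma=c$. In $\delta v$ the terms containing $c$ add up to
\[
2c\,\big[(m-\sigma)n+e_1D-2\psi-2un\big]=0\,.
\]
Therefore
\[
U\le W=\frac{X-\sigma}{v}\,,\qquad U_0=\frac{1+cn}{u_0}\,,\qquad W_0=\frac{X+\sigma+c(nu_0-2\psi)}{v_0}\,.
\]
By Lemma~\ref{average} it suffices to prove that $W<U_0$ and $W<W_0$.

For the first inequality, $cnv=2\sigma X$ gives
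\[
vu_0(U_0-W)=v+\sigma(m+\sigma)-X(m-\sigma)\,.
\]
By~\eqref{ineq}, $v+\sigma(m+\sigma)>D^2$. Also $0<X<D$ and $m-\sigma<u<D$. So the right hand side is positive.

For the second, we use $2\sigma u_0-(v_0-v)=\sigma^2-n\psi$ and $nX+4\sigma D/e_1=e_1D$. We find
\begin{align*}
vv_0(W_0-W)&=v(X+\sigma)+2\sigma Xu_0-\frac{4\sigma D\psi}{e_1}-v_0(X-\sigma)\\
&=\sigma(v+v_0)+\sigma^2X-e_1D\psi\,.
\end{align*}
By~\eqref{ineq}, $v+v_0>2D^2$ and $e_1D\psi\le e_1gD^2<2\sigma D^2$. So this is positive too.\qed

\subsection{A criterion for positive twist}

\begin{proposition}\label{criterion}
Let $\kappa=19/25$. At every point of $\PP$ where
\begin{equation}\label{crit}
r_--r_4\le\kappa\,(r_3-r_4)
\end{equation}
one has $\partial_K\nu>0$.
\end{proposition}

\proof By~\eqref{twist} we must show that $\HH(\Delta)>0$.

{\it Step 1: the polar term.} For $w=\Delta$ we have $U_0=1/u_0$ and $W_0=(u_0-2a^2)/v_0$. Since $u_0=S/b$ and $e_4=a^2Q/b$,
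\[
v_0-(u_0-2a^2)^2=4a^2L^2/b\ge0\,.
\]
Hence $U_0$ and $W_0$ are at most $1/\sqrt{v_0}\le1/(D+\sigma)$. By Lemmas~\ref{average} and~\ref{order},
\begin{equation}\label{lower}
\HH(\Delta)\ge\LL(\Delta)-\frac1{D+\sigma}\,,\qquad \LL(w):=\frac{u\,\delta_wu+\frac32\,\delta_wv}{u^2+3v}\,.
\end{equation}
If $r_3=r_4$, then $\Delta=G$, so $\LL(\Delta)\ge U=1/u>1/D$ and we are done. From now on $h:=r_3-r_4>0$.

{\it Step 2: the radial term.} Let
\[
N:=(r_1-r_4)(r_2-r_4),\qquad \mu_i:=\frac{r_i-r_3}{r_i-r_4}\in(0,1),\qquad \Sigma:=\mu_1+\mu_2,\qquad \Pi:=\mu_1\mu_2\,.
\]
Then $u=N\Sigma/2$ and $v=N^2\Pi$, while
\begin{equation}\label{range}
0<\Sigma<2\,,\qquad \max\{0,\Sigma-1\}<\Pi\le\Sigma^2/4\,.
\end{equation}
Expanding in the roots gives
\begin{equation}\label{polar}
D+\sigma-N(3-\Sigma)=r_4\,(3f+r_3-3r_4)\ge0\,.
\end{equation}

The quantities $u$ and $v$ depend only on differences of roots. To compute their variations we may therefore translate $r$ so that $r_4=0$. After the translation,
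\[
q=0,\quad p=N,\quad g=h,\quad hf=N(2-\Sigma),\quad h^2=N(1-\Sigma+\Pi)\,,
\]
and Lemma~\ref{variation} gives the following values:
\[
\begin{array}{c|c|c|c}
w&n\gamma&\delta u&\delta v/N\\ \hline
G&0&1&1+\Pi\\
h(r-r_3)&-(1-\Pi)&\frac32(1-\Pi)&1+3\Pi-2\Sigma\Pi\\
h(r-r_4)&-(1-\Pi)/\Pi&\frac32(1-\Pi)/\Pi&2\Sigma/\Pi-3-\Pi
\end{array}
\]
The entries in the last two columns are positive, because $2\sqrt\Pi\le\Sigma<1+\Pi$ and $\Pi<1$. By linearity, $\LL(r-\rho)>0$ for all $\rho\in[r_4,r_3]$.

Let $\rho_*:=r_4+\kappa h$, so that $\rho_*\ge r_-$ by~\eqref{crit}. We decompose
\[
\Delta=\big[G-\kappa h(r-r_3)\big]+(\rho_*-r_-)(r-r_3)+(r_3-r_+)(r-r_-)\,.
\]
By Lemma~\ref{roots}, $\LL$ is non--negative on the last two terms. The table then gives
\begin{equation}\label{radial}
N\LL(\Delta)\ge\frac{36-7\Sigma+\Pi(285\Sigma-192)}{25(\Sigma^2+12\Pi)}\,.
\end{equation}

{\it Step 3: comparison.} By~\eqref{lower}, \eqref{polar} and~\eqref{radial}, it remains to prove that
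\[
\Psi:=(3-\Sigma)\big[36-7\Sigma+\Pi(285\Sigma-192)\big]-25(\Sigma^2+12\Pi)
\]
is positive in the range~\eqref{range}. As $\Psi$ is affine in $\Pi$, it suffices to check the end--points.
\begin{itemize}
\item If $\Pi=0$ and $\Sigma\le1$, then $\Psi\ge2\cdot29-25>0$.
\item If $\Pi=\mu$ and $\Sigma=1+\mu$ with $0<\mu<1$, then
\[
\Psi=3(1-\mu)(11-58\mu+95\mu^2)\,.
\]
This is positive because $58^2<4\cdot11\cdot95$.
\item If $\Pi=\mu^2$ and $\Sigma=2\mu$ with $0<\mu<1$, then
\[
\Psi=6(1-\mu)(18-\mu-159\mu^2+190\mu^3)\,.
\]
By the arithmetic--geometric mean inequality and $17\cdot95^2>53^3$, we have $17+95\mu^3+95\mu^3>159\mu^2$. So this is positive too.\qed
\end{itemize}

\subsection{Proof of Theorem~\ref{main2}}
The sign of $\partial_K\nu$ is unchanged by $(a,L)\to(-a,-L)$ and by the scaling $(M,a,L,K)\to(kM,ka,kL,k^2K)$. We define $a_*$ as the infimum of the ratios $|a|/M\in(0,1]$ for which $\partial_K\nu\le0$ at some point of $\PP$. Then (a) holds by definition.

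\paragraph{\it Step 1: the bounds on $a_*$}
If $|a|/M\le5\sqrt{19}/22$, then $r_-\le\frac{19}{25}r_+$. Since $r_+\le r_3$ and $r_4\ge0$, condition~\eqref{crit} holds on all of $\PP$. This gives the lower bound.

For the upper bound take
\[
M=\frac9{10}\,,\qquad a=\frac2{\sqrt5}\,,\qquad E=\frac45\,,\qquad L=\frac{9a}5\,,\qquad K=\frac45\,,
\]
so that $a/M=4\sqrt5/9$. Then
\[
\Delta=(r-1)\big(r-\tfrac45\big)\,,\qquad P=\tfrac45(r^2-1)\,,\qquad R=-\tfrac9{25}\,r(r-1)(r-2)^2\,.
\]
This is a stable circular equatorial orbit. We have $(u,v)=(2,4)$ and $(u_0,v_0)=(8,64)$, so $\lambda=\lambda_0=1/4$. For $w=\Delta$, Lemma~\ref{variation} gives $\gamma=1/5$ and
\[
U=\tfrac1{20}\,,\qquad W=\tfrac18\,,\qquad U_0=\tfrac18\,,\qquad W_0=\tfrac1{10}\,.
\]
Hence $\HH(\Delta)=\frac14(\frac1{20}-\frac18)+\frac34(\frac18-\frac1{10})=0$.

\paragraph{\it Step 2: proof of {\rm(c)}}
We have $ge_2-e_3=fg^2-nq\ge\frac34fg^2$, with $bf>be_1/2=M$ and $g\ge r_+\ge M$. Multiplying by $b$ gives
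\[
gS-2MK>\tfrac34M^3\,.
\]
If $aEL\le0$, then $S-K=a^2(2b-1)+2aEL<M^2/3$, because $b<2/3$. Hence
\[
(g-2M)S>\tfrac34M^3-\tfrac23M^3>0\,.
\]
So $r_-\le M<(r_3+r_4)/2$, and~\eqref{crit} holds.

\paragraph{\it Step 3: negative twist above the threshold}
Let $a_*<\chi\le1$. There is a black hole with spin ratio $\chi_1<\chi$ and a point of its set $\PP$ where $\HH(\Delta)\le0$. We freeze the roots $r_i$ of this point, and with them $K$, $\varpi$ and $\HH$.

By Proposition~\ref{signs}, the quadratic form $(x,y)\to\HH(w_{x,y})$ is indefinite, and it is positive at $x=0$. It is therefore negative on an open arc of the projective line, whose closure avoids $x=0$. This closure contains $[\sqrt b:E]$, and the arc contains $[x_-:y_-]$. We move along the arc from the first point to the second, with the normalization $x^2+y^2=1$, and write
\[
w_{x,y}=r^2-2\widehat Mr+C\,,\qquad \widehat M=e_1x^2/2>0\,.
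\]
The ratio $C/\widehat M^2$ starts at $\chi_1^2$. It ends above $1$, since $w_-$ has no real root. Stop the first time it equals $\chi^2$. At that point $\HH(w_{x,y})<0$.

Up to that point the roots of $w_{x,y}$ are real, and by~\eqref{square} they lie in $\{FG\le0\}=[r_4,r_3]\cup[r_2,r_1]$. They start in $[r_4,r_3]$, so by continuity they stay there. Define $\widehat a$, $\widehat E$, $\widehat L$ by
\[
\widehat a=\sqrt C\,,\qquad \widehat E=y\,,\qquad \widehat E(r^2+\widehat a^2)-\widehat a\widehat L=y(r^2+K)+\varpi x\,.
\]
The black hole $(\widehat M,\widehat a)$ has spin ratio $\chi$, and its function $\Delta$ is $w_{x,y}$. By~\eqref{square}, its radial polynomial for the constants $(\widehat E,\widehat L,K)$ is $-x^2FG$. In particular $\widehat a^2\widehat Q=x^2e_4\ge0$. These constants therefore belong to its set $\PP$, and $\partial_K\nu<0$ there by~\eqref{twist}.

We can move this point into $\PP^\circ$ without changing the sign. First add to $P$ a small multiple of $r^2$ with the sign of $P(r_2)$, which separates $r_1$ from $r_2$ and leaves $Q$ unchanged. Then increase $K$ slightly, which makes $Q>0$.

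\paragraph{\it Step 4: proof of {\rm(b)}}
Fix $a_*M<|a|\le M$, and a point $(E_0,L_0,K_0)\in\PP^\circ$ where $\partial_K\nu<0$. We connect it inside $\PP^\circ$ to a point where $\partial_K\nu>0$. We may assume that $P>0$ on $[r_2,r_1]$ and that $\beta:=(L_0-aE_0)/\sqrt{K_0}\ne0$. Note that $|\beta|<1$, because $Q>0$.

We keep $\beta$ fixed, that is, we set $L=aE+\beta\sqrt K$, and we introduce
\[
V_K(r):=\frac{a\beta\sqrt K+\sqrt{\Delta(r^2+K)}}{r^2}=1-\frac Mr+O(r^{-2})\,.
\]
For $r>r_+$,
\[
R=r^2(E-V_K)\big(P+\sqrt{\Delta(r^2+K)}\,\big)\,,
\]
and the last factor is positive wherever $V_K\le E$. At the initial point there are $r_+<r'<r''$ with $V_{K_0}(r'')<E_0<V_{K_0}(r')$. Now
\[
\partial_K\frac{V_K(r)}{\sqrt K}=-\frac1{2K^{3/2}}\sqrt{\frac{\Delta}{r^2+K}}\,.
\]
The function $\Delta/(r^2+K)$ increases for $r>r_+$, as $\Delta<r(r-M)$ there. Hence $V_K(r'')<V_K(r')$ for all $K\ge K_0$. The set
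\[
{\mathcal C}:=\Big\{(E,K):\ K\ge K_0\,,\ \ \inf_{r>r'}V_K(r)<E<\min\{1,V_K(r')\}\Big\}
\]
is relatively open in $\{K\ge K_0\}$, and its section at each $K$ is a non--empty interval. So it is connected. At each of its points, $E-V_K$ is negative at $r'$, positive somewhere beyond $r'$, and negative at infinity. Thus $R$ takes the signs $-,+,-$ in $(r',\infty)$. Since $Q=K(1-\beta^2)>0$, Lemma~\ref{roots} shows that ${\mathcal C}$ parametrizes a connected subset of $\PP^\circ$.

As $K\to\infty$ in ${\mathcal C}$, the coefficients of $R/K$ tend to those of $a^2\beta^2-\Delta$. Hence $r_3$ and $r_4$ tend to the distinct numbers $M\pm\sqrt{M^2-a^2+a^2\beta^2}$. As $r_-\le M$, condition~\eqref{crit} holds for large $K$. So $\partial_K\nu$ takes both signs on ${\mathcal C}$, and it vanishes somewhere.

Finally, suppose that $\nu$ were strictly monotone on each maximal segment of $\PP^\circ$ with fixed $(E,L)$. The union of the increasing segments and the union of the decreasing ones would then be disjoint open sets covering $\PP^\circ$. Both would meet the connected set given by ${\mathcal C}$, which is impossible.\qed

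\begin{remark}\rm
The twistless tori of Theorem~\ref{main2}(b) still satisfy~\eqref{arnold}, so Corollary~\ref{kam} applies to them. On such a torus the direction $\eta=0$ is one of the two null directions of the indefinite form in Proposition~\ref{hessian}.
\end{remark}

\end{document}
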